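\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Online Edge Coloring of Multigraphs via Forecasts and Decorrelated Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every multigraph of maximum degree $\Delta=\omega(\log n)$ whose edges arrive in random order can be edge colored online with $(1+o(1))\chi'$ colors, where $\chi'$ is the offline optimum. There is no restriction on multiplicities, and the degree condition is necessary. Such a guarantee was previously known for arbitrary multiplicities only when $\Delta=\omega(n^2)$. We obtain the same bound under \emph{adversarial} arrivals, even for list coloring, once the algorithm knows each multiplicity up to an additive $o(\Delta)$. This accuracy is also necessary. The algorithm reserves a random matching for each color in advance, removes the long-range correlations from these matchings, and fills the remaining room online.
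\end{abstract}

\maketitle

\section{Introduction}

An edge coloring of a loopless multigraph $G$ gives different colors to any two edges with a common endpoint. The least possible number of colors is the chromatic index $\chi'(G)$. For a simple graph of maximum degree $\Delta$ it is $\Delta$ or $\Delta+1$ \cite{Viz64}. With parallel edges it can be as large as $3\Delta/2$ \cite{Sha49}, and the relevant parameter is the \emph{fractional chromatic index} $\chi^*(G)$. This is the least total weight of a family of matchings that covers each edge with weight at least one. We always have $\Delta\le\chi^*\le\chi'$, and Kahn \cite{Kah96} proved that $\chi'=(1+o(1))\chi^*$.

In the online problem, the $n$ vertices are known, the edges arrive one at a time, and each edge must receive its final color on arrival. The greedy algorithm uses at most $2\Delta-1$ colors. Bar-Noy, Motwani, and Naor \cite{BMN92} conjectured that $(1+o(1))\Delta$ colors suffice for simple graphs with $\Delta=\omega(\log n)$. Kulkarni, Liu, Sah, Sawhney, and Tarnawski \cite{KLSST22} were the first to beat greedy under adversarial edge arrivals, and Blikstad, Svensson, Vintan, and Wajc \cite{BSVW24} then proved the conjecture.

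The application behind this line of work is not about simple graphs. In switch scheduling an edge is a packet between two ports, a color is a time slot, and one pair of ports may carry a constant fraction of their traffic. The authors of \cite{KLSST22} remark that their theorem tolerates multiplicities $o(\Delta)$. Beyond that range, no algorithm has competitive ratio $1+o(1)$ under adversarial arrivals \cite{NSW25}. Under random-order arrivals, Aggarwal, Motwani, Shah, and Zhu \cite{AMSZ03} obtained ratio $1+o(1)$ for the bipartite multigraphs of switch scheduling, provided that $\Delta=\omega(n^2)$. The later results that reach $\Delta=\omega(\log n)$ are for simple graphs. Our first theorem covers all multigraphs.

\begin{theorem}\label{thm:random}
There is a polynomial-time randomized online algorithm with the following guarantee. It is given only $n$ and $\eps\in(0,1)$. If the edges of an $n$-vertex multigraph $G$ arrive in uniformly random order, then with probability at least $1-n^{-2}$ it colors $G$ with at most
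\[
(1+\eps)\chi^*(G)+O(\eps^{-30}\log n)
\]
colors.
\end{theorem}

For $\Delta=\omega(\log n)$, letting $\eps$ tend to zero slowly gives $(1+o(1))\chi'(G)$ colors. So Kahn's theorem holds online in this range. For bipartite multigraphs the bound is $(1+o(1))\Delta$.

Random order is used for one purpose only, which is to estimate the largest multiplicities. Write $\mu_G(p)$ for the number of edges on a pair of vertices $p$, and $G\cup H$ for the multigraph with multiplicities $\max(\mu_G,\mu_H)$.

\begin{theorem}\label{thm:forecast}
There are an absolute constant $C$ and a polynomial-time randomized online algorithm with the following guarantee. Let $0<\eps\le 1/10$, $\eta=\eps^{14}/C$, and $D\ge C\eps^{-20}\log n$. The algorithm is given $\eps$, $D$, and a multigraph $H$ with $\chi^*(H)\le D$, called the \emph{forecast}. Suppose that
\begin{equation}\label{eq:promise}
\Delta(G\cup H)\le D\qquad\text{and}\qquad \mu_G(p)\le\mu_H(p)+\eta D\quad\text{for every pair }p.
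\end{equation}
The edges of $G$ arrive in an order chosen by an oblivious adversary, each with a list of at least $(1+\eps)D$ colors. Then with probability at least $1-(nD)^{-5}$ the algorithm properly colors every edge from its list.
\end{theorem}

If $H\subseteq G$, then $D=\chi^*(G)$ satisfies both $\chi^*(H)\le D$ and $\Delta(G\cup H)\le D$. It is therefore enough to know each multiplicity up to a small additive error and to round the estimates down. Pairs of multiplicity below $\eta D$ need not be mentioned, so the forecast can consist of $O_\eps(n)$ pairs. For simple $G$ and empty $H$, the theorem is the result of \cite{BSVW24} with a weaker error term.

A small sample supplies a forecast. This gives an online version of Kahn's list coloring theorem for multigraphs \cite{Kah00}.

\begin{corollary}\label{cor:list}
There is an absolute constant $C_1$ for which the following holds. Let $0<\eps\le1/10$. Suppose that the algorithm knows the number of edges $m$ and a number $D\ge\max(\chi^*(G),C_1\eps^{-30}\log n)$, and that each edge arrives with a list of at least $(1+\eps)D$ colors. If the first $\lceil\eps m/20\rceil$ edges are a uniformly random subset, and the rest arrive in an order chosen by an oblivious adversary, then $G$ can be colored online from its lists with probability at least $1-n^{-2}$.
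\end{corollary}

Both the degree condition and the accuracy of the forecast are needed.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, let $\Delta$ be a multiple of $k$, and put $N=\lfloor n/(3k)\rfloor$. For every randomized online algorithm, and in each of the two models below, there is an $n$-vertex bipartite multigraph with $\chi'=\Delta$ and multiplicities at most $\Delta/k$ on which the algorithm uses at least $\big(1+\frac{k-1}{k^2}\big)\Delta$ colors
\begin{enumerate}
\item[(a)] with probability at least $1-\exp(-N/k)$, in adversarial order;
\item[(b)] with probability at least $1-\exp\big(-N(ek^2)^{-\Delta/k}/k\big)$, in random order.
\end{enumerate}
\end{theorem}

By (a), applied with an empty forecast, an error of $\Delta/k$ in the multiplicities rules out ratio $1+o(1)$. By (b), so does $\Delta\le K\log n$ for any constant $K$: choose $k$ with $K\log(ek^2)\le k/2$. Hence $\Delta=\omega(\log n)$ is exactly the threshold for asymptotically optimal coloring of multigraphs in random order. For simple graphs the threshold is lower, since $\Delta=\omega(\sqrt{\log n})$ already suffices \cite{BSVW25}.

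We do not determine the best ratio for multigraphs under adversarial arrivals with no forecast. We have also made no attempt to optimize the powers of $\eps$.

\subsection*{Outline}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:history} reviews earlier work. Sections~\ref{sec:reduction} and~\ref{sec:matching} prove Theorem~\ref{thm:forecast}, and the latter ends with the proof of Theorem~\ref{thm:lower}. Section~\ref{sec:random} deduces Theorem~\ref{thm:random}. Section~\ref{sec:conclusion} lists open problems, and Appendix~\ref{sec:list} proves Corollary~\ref{cor:list}.

\section{Techniques and Overview of the Proof}\label{sec:overview}

The formal proofs do not depend on this section. As in \cite{CPW19,KLSST22,BSVW24}, the problem reduces to building one color class. We want an online matching that contains each edge with probability about $1/D$.

\subsection*{Planning ahead}
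Call an edge \emph{planned} if the forecast accounts for it, and \emph{extra} otherwise. Since $\chi^*(H)\le D$, there is a random matching $M$ that contains each pair $p$ with probability about $\mu_H(p)/D$. We sample $M$ before anything arrives and reserve its pairs for planned edges. All the odd-set obstructions that make $\chi^*$ larger than $\Delta$ are dealt with in this offline step. The extra edges have small multiplicities, and they must fit on the vertices that $M$ leaves uncovered.

An arbitrary $M$ with the right marginals will not do. Suppose $H$ consists of disjoint pairs of multiplicity $D/2$. We could split these pairs into two groups and let $M$ be one of the groups, chosen at random. Then no extra edge between the groups could ever be matched. The extra edges are unknown, so we need $M$ to be good for all possible choices of them.

\subsection*{A variance recurrence}
Let $Z_v$ indicate that $v$ is uncovered. What we need is that every sum $\sum_w a_wZ_w$ with small coefficients is concentrated. To arrange this, take two independent copies of $M$. Their union consists of alternating paths and cycles. Cut these at random, and on each piece choose one of the two copies by a fair coin. The marginals barely change. The inherited variance is halved, and the new variance is small because correlations decay geometrically along the pieces. After $O(\log(1/\eps))$ rounds the variance is small enough.

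Merging matchings along alternating paths is the swap rounding idea of Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ11}. We give a simple variant with a direct analysis. The principle that multigraph coloring calls for random matchings with approximate independence is Kahn's \cite{Kah96}, who used hard-core distributions \cite{KK97}.

\subsection*{Filling the remaining room online}
Let $f_v=\E Z_v$. On a tree, the rule of \cite{KLSST22} divides the target probability of an edge by the probabilities that its endpoints are free. The rule of \cite{BSVW24} replaces these probabilities by martingales. We use the latter rule, but start the martingale of $v$ from the random value $Z_v/f_v$ instead of from $1$. The rule can break down at $v$ only if a weighted sum of the martingales of its neighbors is too large. The variance of this sum has a part from the plan and a part from the online choices, and both are small.

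Some pairs $uv$ remain strongly correlated, for instance the two ends of a short path in $H$. The variance bound shows that such pairs carry few extra edges at each vertex. Those edges are colored greedily from a small reserve.

\subsection*{Learning the forecast}
In random order, the first $t$ edges predict the large multiplicities among the next $\eps t$ edges. We apply Theorem~\ref{thm:forecast} to blocks of geometrically growing length, with a new palette for each block.

\section{Earlier Work on the Problem}\label{sec:history}

\subsection*{Random order}
After \cite{AMSZ03}, work on this model turned to simple graphs with $\Delta=\omega(\log n)$. Bahmani, Mehta, and Motwani \cite{BMM12} obtained ratio $1.26$, and Bhattacharya, Grandoni, and Wajc \cite{BGW21} obtained $1+o(1)$. A second proof appears in \cite{KLSST22}. Dudeja, Goswami, and Saks \cite{DGS25} showed that the random greedy algorithm achieves the same ratio. We know of no earlier algorithm with ratio $1+o(1)$ for arbitrary multiplicities and $\Delta=O(n^2)$, even on bipartite multigraphs.

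\subsection*{Adversarial order}
For simple graphs, vertex arrivals were treated in \cite{CPW19,SW21} and edge arrivals in \cite{KLSST22,BSVW24}. The paper \cite{BSVW24} also handles lists, and \cite{BSVW25} gives a deterministic algorithm for $\Delta=\omega(\log n)$. For bipartite multigraphs under one-sided vertex arrivals, Naor, Srinivasan, and Wajc \cite{NSW25} achieve ratio $1.533$, and their lower bound for online rounding rules out any ratio below $1.207$. The construction in Theorem~\ref{thm:lower} is in the spirit of that bound and of the one in \cite{CW18}.

\subsection*{Offline coloring of multigraphs}
Kahn's theorems \cite{Kah96,Kah00} need no lower bound on $\Delta$ in terms of $n$. They were made algorithmic by Iliopoulos and Sinclair \cite{IS20}. The sharper Goldberg--Seymour conjecture was proved by Chen, Jing, and Zang \cite{CJZ19}. Our proofs use none of these results.

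\section{Reduction to Matching with a Plan}\label{sec:reduction}

The vertex set is $V$, with $n=|V|\ge2$, and logarithms are natural unless marked otherwise. A \emph{pair} is a two-element subset of $V$, and $d_G(v)$ is the degree of $v$ in $G$. Let $\cP$ be the convex hull of the indicator vectors of the matchings of the complete graph on $V$. Then
\[
\chi^*(G)=\min\{t\ge0:\mu_G\in t\cP\}.
\]
The polytope $\cP$ is closed under decreasing coordinates to nonnegative values. In polynomial time one can compute $\chi^*$ and write a given point of $\cP$ as a convex combination of matchings \cite{Edm65,GLS81}.

We use two standard tail bounds. First, if $X$ is binomial or hypergeometric and $\E X\le A$, then \cite{Hoe63}
\begin{equation}\label{eq:chernoff}
\Prob[\,|X-\E X|>\lambda A\,]\le2\exp(-\lambda^2A/3)\qquad(0<\lambda\le1).
\end{equation}
Second, throw balls independently into bins, each ball with its own distribution. The indicators that the bins are empty are negatively associated \cite{DR98}. So the number $X$ of empty bins among at most $A$ specified bins satisfies
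\begin{equation}\label{eq:bins}
\Prob[X\ge\E X+t]\le\exp(-2t^2/A)\qquad(t>0).
\end{equation}

The next theorem builds a single color class. It is proved in Section~\ref{sec:matching}.

\begin{theorem}[Matching with a plan]\label{thm:matching}
Let $0<\delta\le1/150$ and $y\in(1-\delta)\cP$, and put $f_v=1-\sum_{p\ni v}y_p$. There is a set $\cB$ of \emph{bad} pairs, depending only on $y$ and $\delta$, with the following properties.
\begin{enumerate}
\item[(a)] If $v\in V$ and the numbers $a_w\in[0,\delta^{13}]$ have sum at most $1$, then $\sum_{w:\,vw\in\cB}a_w\le\delta^2$.
\item[(b)] For $0<x\le\delta^{13}$ there is an online algorithm $\textsc{Match}(y,x)$ that receives edges labeled \emph{planned} or \emph{extra} and always outputs a matching. Its running time is polynomial in $1/\delta$ and the input size. Suppose the input is a fixed sequence in which
\begin{enumerate}
\item[(i)] each pair $p$ carries at most $y_p/x$ planned edges;
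\item[(ii)] each pair carries at most $\delta^{13}/x$ extra edges;
\item[(iii)] each vertex $v$ meets at most $(f_v-\delta)/x$ extra edges.
\end{enumerate}
Then every planned edge, and every extra edge whose pair is not bad, is matched with probability at least $(1-2\delta)x$.
\end{enumerate}
\end{theorem}

We pass from matchings to colorings by removing matchings in stages, following \cite{CPW19} and, for lists, \cite{BSVW24}. Here the stages must preserve the shape of the forecast as well as reduce the degree.

\begin{proof}[Proof of Theorem~\ref{thm:forecast}]
Put $\delta=\eps/15$. We take $C$ so large that
\[
\eta\le\delta^{14}/2,\qquad D\ge\delta^{-20},\qquad \delta^{19}D\ge8\log(nD).
\]
Delete from $H$ every pair of multiplicity less than $\delta^{14}D/2$. Label the first $\mu_H(p)$ edges that arrive on a pair $p$ as planned, and all later ones as extra. By \eqref{eq:promise}, each pair carries at most $\delta^{14}D$ extra edges, and each vertex $v$ meets at most $D-d_H(v)$ extra edges.

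Let $y=(1-3\delta)\mu_H/D$. Then $y\in(1-\delta)\cP$ and $f_v=1-(1-3\delta)d_H(v)/D$. Apply Theorem~\ref{thm:matching}(a), with $a_w$ equal to the number of extra edges on $vw$ divided by $D$. It shows that
\begin{equation}\label{eq:fewbad}
\text{each vertex meets at most $\delta^2D$ extra edges on bad pairs.}
\end{equation}

\smallskip\noindent\emph{The algorithm.}
Define
\[
s_j=(1-\delta+7\delta^2)^j,\qquad x_j=\frac{1-3\delta}{s_jD},
\]
and let $J$ be the least index with $s_J<\delta$. Then $J\le\delta^{-2}$, and $x_j\le1/(\delta D)\le\delta^{13}$ for $j<J$.

Shorten every list to exactly $q=\lceil(1+\eps)D\rceil$ colors. Independently assign each color to \emph{stage} $j\in\{0,\dots,J-1\}$ with probability $(1+\delta)\delta s_jD/q$, and otherwise to the \emph{reserve}. This is possible because
\[
\sum_{j<J}(1+\delta)\delta s_jD\le\frac{1+\delta}{1-7\delta}D\le(1+9\delta)D.
\]
The same bound shows that each list has at least $6\delta D$ reserve colors in expectation.

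Each color of stage $j$ runs its own independent copy of $\textsc{Match}(y,x_j)$. An arriving edge passes through stages $0,1,\dots$ in turn, and at stage $j$ it is given to all copies of that stage. If it is matched by a color in its list, it takes one such color and goes no further. An edge that passes all stages takes any reserve color in its list that is unused at its endpoints. If there is none, it stays uncolored.

A copy need only be created when its color first appears in a list, at which point it is run on the earlier edges of its stage. Thus the algorithm is online and takes polynomial time. Each color is used on a subset of a matching, so the partial coloring is proper on every input.

\smallskip\noindent\emph{The lists.}
We require that every list contains at least $\delta s_jD$ colors of stage $j$ for each $j<J$, and at least $4\delta D$ reserve colors. By \eqref{eq:chernoff}, each of these requirements fails with probability at most $2\exp(-\delta^4D/4)\le\exp(-\delta^{19}D)$. Fix an assignment of colors for which they all hold.

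\smallskip\noindent\emph{The invariant.}
We track two kinds of \emph{bundles} of edges, each with a \emph{budget} $b$.
\begin{itemize}
\item For each pair $p$ of $H$, the planned edges on $p$ form a bundle with $b=\mu_H(p)$.
\item For each vertex $v$, the extra edges at $v$ whose pairs are not bad form a bundle with $b=D-d_H(v)+\delta D$.
\end{itemize}
All budgets are at least $\delta^{14}D/2$. Let $I_j$ be the event that, in every bundle, at most $s_jb$ edges are left uncolored by the stages before $j$. The event $I_0$ always holds.

Fix $j<J$, condition on the randomness of the earlier stages, and suppose that $I_j$ holds. The input to stage $j$ is now a fixed sequence. We check the hypotheses of Theorem~\ref{thm:matching}(b). Hypothesis (i) holds because $s_j\mu_H(p)=y_p/x_j$. Hypothesis (ii) holds because $x_j\delta^{14}D\le\delta^{13}$. For (iii), use \eqref{eq:fewbad} and $s_j\ge\delta$. The number of extra edges at $v$, multiplied by $x_j$, is at most
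\[
x_j\big(s_j(D-d_H(v)+\delta D)+\delta^2D\big)\le(1-3\delta)\Big(1-\frac{d_H(v)}{D}+2\delta\Big)\le f_v-\delta.
\]

Hence each color of stage $j$ matches a given remaining edge of a bundle with probability at least $(1-5\delta)/(s_jD)$. At least $\delta s_jD$ of these colors are in the list of that edge, and they act independently. So the edge survives the stage with probability at most
\[
\exp(-\delta(1-5\delta))\le1-\delta+6\delta^2.
\]
The edges of a bundle share a vertex, so each color matches at most one of them. Regard a color as a ball, which lands in bin $e$ if it matches $e$ and is in the list of $e$, and lands in a dummy bin if there is no such edge in the bundle. The surviving edges are the empty bins. By \eqref{eq:bins}, more than $s_{j+1}b$ edges of the bundle survive with probability at most
\[
\exp(-2\delta^4s_jb)\le\exp(-\delta^{19}D).
\]

We have considered at most $2n^2D^2$ failure events in all. Therefore, with probability at least $1-(nD)^{-5}$, the list requirements and $I_J$ hold. In that case the number of edges at $v$ that pass all stages is at most
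\[
s_J(D+\delta D)+\delta^2D\le2\delta D.
\]
Each such edge meets fewer than $4\delta D$ others, so it finds a reserve color.
\end{proof}

\section{The Matching Algorithm and a Variance Recurrence}\label{sec:matching}

\subsection{Decorrelating the plan}
For a matching $M$, let $Z_v$ be $1$ if $M$ does not cover $v$, and $0$ otherwise.

\begin{lemma}[Decorrelated matchings]\label{lem:plan}
Let $0<\delta<1$, let $r\ge1$ be an integer, and let $y\in(1-\delta)\cP$. There is a random matching $M$ with $\Prob[p\in M]=y_p$ for every pair $p$, such that for all $a\in\mathbb R^V$,
\[
\Var\Big(\sum_va_vZ_v\Big)\le2^{-r}\|a\|_1^2+\frac{4r}{\delta}\|a\|_2^2.
\]
It can be sampled in time polynomial in $2^r$ and the input size.
\end{lemma}

\begin{proof}
Put $\beta=\delta/r$. We \emph{merge} two matchings $M'$ and $M''$ as follows. Form their disjoint union $F$, in which a common pair appears as two parallel edges. The components of $F$ are paths and even cycles. Delete each edge of $F$ independently with probability $\beta$. For each component of what remains, toss a fair coin to keep either its edges from $M'$ or its edges from $M''$. The result is a matching, and each edge of $F$ is kept with probability $(1-\beta)/2$.

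Since $(1-\beta)^r\ge1-\delta$, we have $y/(1-\beta)^r\in\cP$. Let $M_0$ be a random matching with these marginals. Let $M_{i+1}$ be the merge of two independent copies of $M_i$. Each round multiplies the marginals by $1-\beta$, so $M=M_r$ has marginals $y$.

Fix $a$, and let
\[
\Phi(M)=\sum_{uv\in M}(a_u+a_v)=\sum_va_v-\sum_va_vZ_v.
\]
Write $V_i=\Var\Phi(M_i)$. Clearly $V_0\le\|a\|_1^2$.

Condition on the two inputs $M',M''$ of a merge, and let $X_e$ indicate that $e\in F$ is kept. Given the deletions, the mean of $X_e$ depends only on whether $e$ itself was deleted. These conditional means are therefore independent. Also, given the deletions, $X_e$ and $X_{e'}$ are independent unless $e$ and $e'$ survive in the same component. So for $e\ne e'$,
\[
|\Cov(X_e,X_{e'})|\le\tfrac14\,\Prob[\text{$e$ and $e'$ survive in the same component}].
\]
Walking from $e$ in both directions along its path or cycle gives
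\[
\sum_{e'\in F}|\Cov(X_e,X_{e'})|\le\frac14+\frac14\cdot2\sum_{j\ge1}(1-\beta)^j\le\frac1{2\beta}.
\]
Thus the covariance matrix of the $X_e$ has operator norm at most $1/(2\beta)$. As $F$ has maximum degree at most two, the conditional variance of $\Phi$ after the merge is at most
\[
\frac1{2\beta}\sum_{uv\in F}(a_u+a_v)^2\le\frac2\beta\|a\|_2^2.
\]
The conditional mean is $(1-\beta)(\Phi(M')+\Phi(M''))/2$, whose variance is at most $V_i/2$. We obtain the recurrence
\[
V_{i+1}\le\frac{V_i}{2}+\frac2\beta\|a\|_2^2,
\]
and hence $V_r\le2^{-r}V_0+4\|a\|_2^2/\beta$.
\end{proof}

Now let $\delta$ and $y$ be as in Theorem~\ref{thm:matching}. Take $M$ from Lemma~\ref{lem:plan} with $r=\lceil13\log_2(1/\delta)\rceil$. Then $\E Z_v=f_v\ge\delta$. Since $5r\le\delta^{-2}$, we have
\begin{equation}\label{eq:variance}
\Var\Big(\sum_wa_wZ_w\Big)\le\delta^{13}+4r\delta^{12}\le\delta^{10}
\qquad\text{whenever }\|a\|_1\le1\text{ and }\|a\|_\infty\le\delta^{13}.
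\end{equation}
Let $\cB$ be the set of pairs $uv$ with $|\Cov(Z_u,Z_v)|>\delta^3$.

\begin{proof}[Proof of Theorem~\ref{thm:matching}(a)]
Let $\sigma_w\in\{\pm1\}$ be the sign of $\Cov(Z_v,Z_w)$. By the Cauchy--Schwarz inequality and \eqref{eq:variance},
\[
\delta^3\sum_{w:\,vw\in\cB}a_w\le\sum_wa_w|\Cov(Z_v,Z_w)|=\Cov\Big(Z_v,\sum_w\sigma_wa_wZ_w\Big)\le\delta^5.\qedhere
\]
\end{proof}

\subsection{Matching the arriving edges}
Each vertex $v$ holds a weight $W_v$, which is zero whenever $v$ is unavailable to extra edges. The update rule for the weights is that of \cite{BSVW24}. What differs is their random initial value.

\begin{framed}
\noindent\textbf{Algorithm} $\textsc{Match}(y,x)$.
\begin{enumerate}
\item Sample $M$ as above and set $W_v=Z_v/f_v$ for all $v$. For each $p\in M$, draw $U_p$ uniformly from $[0,y_p)$.
\item When the $i$-th planned edge on a pair $p$ arrives, match it if and only if $p\in M$ and $(i-1)x\le U_p<ix$.
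\item When an extra edge $uv$ arrives, \emph{skip} it if $\max(W_u,W_v)>2/\delta$. Otherwise let $\pi=xW_uW_v$. With probability $\pi$, match the edge and set $W_u=W_v=0$. With the remaining probability, divide both $W_u$ and $W_v$ by $1-\pi$.
\end{enumerate}
\end{framed}

In step 3 we have $\pi\le4\delta^{11}\le1/2$. The initial weights are at most $1/\delta$, so all weights stay at most $4/\delta$. A vertex that is covered by $M$ or by a matched extra edge has weight zero from then on. Hence the output is always a matching.

Fix an input satisfying (i)--(iii). Let $e_1,e_2,\dots$ be its extra edges, and let $W_v^t$ be the weight of $v$ after $e_t$ is processed. Thus $W_v^0=Z_v/f_v$.

\begin{lemma}\label{lem:martingale}
Each $W_v^t$ is a martingale with mean $1$. For $u\ne v$, the product $W_u^tW_v^t$ is a submartingale.
\end{lemma}

\begin{proof}
A step that is not skipped multiplies the weights of both endpoints by a common factor. This factor is $0$ with probability $\pi$ and $1/(1-\pi)$ otherwise, so it has mean $1$ and second moment at least $1$. All other weights are unchanged.
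\end{proof}

\begin{lemma}[Weights rarely become large]\label{lem:cap}
For each $v$, the probability that $W_v^t>2/\delta$ for some $t$ is at most $8\delta^6$.
\end{lemma}

\begin{proof}
Let $x_{vw}$ be $x$ times the number of extra edges on $vw$. By (ii) and (iii), we have $x_{vw}\le\delta^{13}$ and $\sum_wx_{vw}\le f_v-\delta$. Define
\[
Y=\sum_w\ \sum_{s:\,e_s=vw}xW_w^{s-1}.
\]
By Lemma~\ref{lem:martingale}, $\E Y\le f_v-\delta$.

Suppose that $W_v>0$, and that an edge $vw$ is neither skipped nor matched. Then $1/W_v$ decreases by $\pi/W_v=xW_w$. Consequently, $W_v^t>0$ implies $1/W_v^t\ge f_v-Y$. So $W_v^t>2/\delta$ implies
\[
Y>f_v-\delta/2\ge\E Y+\delta/2.
\]
By Chebyshev's inequality, it suffices to prove $\Var Y\le2\delta^8$.

Consider the martingale
\[
Y^t=\sum_w\ \sum_{s:\,e_s=vw}xW_w^{\min(t,s-1)},
\]
whose final value is $Y$. Its initial value is $Y^0=\sum_wx_{vw}Z_w/f_w$. Applying \eqref{eq:variance} with $a_w=\delta x_{vw}/f_w$ gives $\Var Y^0\le\delta^8$.

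Each step changes at most two weights, and the increment of $W_w$ enters $Y^t-Y^{t-1}$ with a coefficient in $[0,x_{vw}]$. Therefore
\[
(Y^t-Y^{t-1})^2\le2\sum_wx_{vw}^2\,(W_w^t-W_w^{t-1})^2.
\]
Martingale increments are orthogonal, so $\sum_t\E(W_w^t-W_w^{t-1})^2$ is at most the second moment of the final weight of $w$. That weight has mean $1$ and lies in $[0,4/\delta]$, so its second moment is at most $4/\delta$. It follows that
\[
\Var Y\le\delta^8+\frac8\delta\sum_wx_{vw}^2\le\delta^8+8\delta^{12}\le2\delta^8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(b)]
By (i), the $i$-th planned edge on $p$ has $ix\le y_p$. It is therefore matched with probability $y_p\cdot x/y_p=x$.

Let $e_t=uv$ be an extra edge whose pair is not bad. By Lemma~\ref{lem:martingale} and $f_u,f_v\ge\delta$,
\[
\E[W_u^{t-1}W_v^{t-1}]\ge\frac{\E[Z_uZ_v]}{f_uf_v}\ge1-\frac{\delta^3}{f_uf_v}\ge1-\delta.
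\]
By Lemma~\ref{lem:cap}, the edge is skipped with probability at most $16\delta^6$. The product of the two weights never exceeds $16/\delta^2$. Hence
\[
\Prob[e_t\text{ is matched}]=x\,\E\big[W_u^{t-1}W_v^{t-1}\mathbf 1_{\{e_t\text{ is not skipped}\}}\big]\ge x(1-\delta-256\delta^4)\ge(1-2\delta)x.
\]
The running time is as claimed because $2^r\le2\delta^{-13}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:forecast}.

\subsection{Tightness of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu=\Delta/k$. A \emph{gadget} has $3k-1$ vertices. Its \emph{early} edges form a complete bipartite graph between a set $U$ of $k$ vertices and a set $U'$ of $k-1$ vertices, together with a disjoint star with center $z$ and $k-1$ leaves. All these pairs have multiplicity $\mu$. Its \emph{late} edges are $\mu$ parallel edges from $z$ to a uniformly random \emph{target} in $U$.

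Let $G$ consist of $N$ disjoint gadgets with independent targets. It is bipartite with maximum degree $\Delta$, so $\chi'(G)=\Delta$ by K\H{o}nig's theorem.

Call a gadget \emph{ordered} if all its early edges arrive before any of its late edges. In an ordered gadget, let $S_v$ be the set of colors on the early edges at $v$. Then $|S_v|=(k-1)\mu$ for $v\in U\cup\{z\}$. Since $|U'|=k-1$, each color lies in at most $k-1$ of the sets $S_u$ with $u\in U$. So some $u\in U$ has $|S_z\setminus S_u|\ge|S_z|/k$. If this $u$ is the target, the number of colors used is at least
\[
|S_u|+|S_z\setminus S_u|+\mu\ge\Big(1+\frac{k-1}{k^2}\Big)\Delta.
\]

Condition on the algorithm's random bits and on the arrival positions of all edges. The target of a gadget does not affect the input until its first late edge arrives. So each ordered gadget forces the displayed bound with probability at least $1/k$, conditionally on everything revealed before that moment.

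For (a), present the edges so that all gadgets are ordered. The algorithm avoids the bound with probability at most $(1-1/k)^N$. For (b), each gadget has $k^2\mu$ edges. In random order the gadgets are ordered independently, each with probability
\[
\rho=\binom{k^2\mu}{\mu}^{-1}\ge(ek^2)^{-\Delta/k}.
\]
The algorithm avoids the bound with probability at most $(1-\rho/k)^N$. In both cases, averaging over the targets gives a fixed multigraph with the stated property.
\end{proof}

\section{Learning the Forecast in Random Order}\label{sec:random}

We prove Theorem~\ref{thm:random} for $\eps\le1/10$ with $1+10\eps$ in place of $1+\eps$. Rescaling $\eps$ then gives the stated form. Let $\eta=\eps^{14}/C$ as in Theorem~\ref{thm:forecast}. Let $T=C'\eps^{-30}\log n$, where the constant $C'$ is sufficiently large in terms of $C$.

\subsection{The algorithm}
Put $t_0=\lceil2/\eps\rceil$ and $t_{i+1}=t_i+\lfloor\eps t_i\rfloor$, so that
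\[
\gamma_i:=(t_{i+1}-t_i)/t_i\in[\eps/2,\eps].
\]
Let the \emph{prefix} $P_i$ consist of the first $t_i$ edges. Let the \emph{block} $B_i$ consist of the edges in positions $t_i+1,\dots,t_{i+1}$. The last block may be incomplete.

Call $B_i$ \emph{active} if $\Delta(P_i)\ge T$. At the start of an active block, compute
\[
\Lambda_i=\gamma_i\Delta(P_i),\qquad
\mu_{H_i}(p)=\Big\lfloor\max\Big(0,\ \gamma_i\mu_{P_i}(p)-\frac{\eta\Lambda_i}{2}\Big)\Big\rfloor,\qquad
D_i=\max\big(\chi^*(H_i),(1+\eps)\Lambda_i\big).
\]
Run the algorithm of Theorem~\ref{thm:forecast} on $B_i$ with forecast $H_i$, parameter $D_i$, and a new palette of $\lceil(1+\eps)D_i\rceil$ colors as the list of every edge. Note that $D_i\ge\eps T/2\ge C\eps^{-20}\log n$. Any edge that is not in an active block, or that this algorithm leaves uncolored, is colored greedily from one further palette.

\subsection{Completing the proof}
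Write $\Delta=\Delta(G)$, and let $m$ be the number of edges. If $\Delta<T$, no block is active and at most $2T$ colors are used. So assume that $\Delta\ge T$.

We consider only indices $i$ with $t_i\le m$. Put $\tau_i=t_i/m$ and $\alpha_i=\gamma_i\tau_i$. Then $\sum_i\alpha_i\le1+\eps$. Let $i_0$ be the least index with $\tau_i\Delta\ge T/2$. It exists because the last index has $\tau_i\ge1/(1+\eps)$. Since $\tau_0\Delta\le t_0<T/2$, we have $\tau_{i_0}\Delta\le0.55\,T$.

Let $A$ range over the set of all edges at a vertex and the set of all edges on a pair, for all vertices and pairs. In each case $|A|\le\Delta$. We claim that with probability at least $1-n^{-3}$, for all $A$ and all $i\ge i_0$,
\begin{align}
\big|\,|A\cap P_i|-\tau_i|A|\,\big|&\le\eta\tau_i\Delta/10,\label{eq:prefix}\\
\big|\,|A\cap B_i|-\alpha_i|A|\,\big|&\le\eta\alpha_i\Delta/10\qquad\text{if $B_i$ is complete,}\label{eq:block}
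\end{align}
and the last $\lfloor\eps m\rfloor$ edges have maximum degree at most $2\eps\Delta$.

All these counts are hypergeometric. By \eqref{eq:chernoff}, each instance of \eqref{eq:prefix} or \eqref{eq:block} fails with probability at most $2\exp(-\eta^2\eps\tau_i\Delta/600)$. The last condition fails at a given vertex with probability at most $2\exp(-\eps\Delta/3)$. We have $\tau_i\Delta\ge(1+\eps/2)^{i-i_0}T/2$ and $\eta^2\eps T=(C'/C^2)\eps^{-1}\log n$. So a union bound proves the claim when $C'$ is large. Fix an arrival order with these properties.

\smallskip\noindent\emph{Inactive blocks.}
By \eqref{eq:prefix}, $\Delta(P_i)=(1\pm\eta/10)\tau_i\Delta$ for $i\ge i_0$. In particular $B_{i_0}$ is inactive. The inactive blocks form an initial segment, and the last of them has $\tau_i\Delta\le1.1\,T$. The edges up to the end of that block have maximum degree at most $2T$. This follows from \eqref{eq:prefix} for $P_{i+1}$ if $t_{i+1}\le m$, and from $\Delta\le(1+\eps)\tau_i\Delta$ otherwise.

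\smallskip\noindent\emph{Active blocks.}
Let $B_i$ be active. By \eqref{eq:prefix}, for every pair $p$,
\[
\Lambda_i=(1\pm\eta/10)\alpha_i\Delta,\qquad \gamma_i\mu_{P_i}(p)=\alpha_i\mu_G(p)\pm\eta\alpha_i\Delta/10.
\]
It follows that
\begin{equation}\label{eq:under}
\mu_{H_i}(p)\le\max\big(0,\ \alpha_i\mu_G(p)-\eta\alpha_i\Delta/4\big).
\end{equation}
Thus $\chi^*(H_i)\le\alpha_i\chi^*(G)$. Since $\Delta\le\chi^*(G)$, this gives
\begin{equation}\label{eq:Di}
D_i\le(1+2\eps)\alpha_i\chi^*(G).
\end{equation}

Suppose also that $B_i$ is complete. By \eqref{eq:block} and \eqref{eq:under}, $H_i\subseteq B_i$. Therefore
\[
\Delta(B_i\cup H_i)=\Delta(B_i)\le(1+\eta/10)\alpha_i\Delta\le D_i.
\]
Moreover, because $\eta\Lambda_i\ge4$,
\[
\mu_{B_i}(p)\le\gamma_i\mu_{P_i}(p)+\frac{\eta\alpha_i\Delta}{5}\le\mu_{H_i}(p)+1+\frac{3\eta\Lambda_i}{4}\le\mu_{H_i}(p)+\eta D_i.
\]
So \eqref{eq:promise} holds, and all of $B_i$ is colored from its own palette except with probability $(nD_i)^{-5}$. We have $D_i\ge\Lambda_i\ge(1+\eps/2)^{i-i_0}\eps T/8$, so these failure probabilities sum to at most $n^{-5}$.

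\smallskip\noindent\emph{Counting colors.}
By \eqref{eq:Di}, the palettes of the active blocks have total size at most
\[
\sum_i(1+2\eps)D_i\le(1+2\eps)^2(1+\eps)\chi^*(G)\le(1+6\eps)\chi^*(G).
\]
The greedy palette is used only before the first active block and in the final incomplete block, which lies among the last $\lfloor\eps m\rfloor$ edges. These edges have maximum degree at most $2T+2\eps\Delta$, so they need at most $4T+4\eps\Delta$ colors. Altogether, with probability at least $1-n^{-3}-n^{-5}\ge1-n^{-2}$, the algorithm uses at most $(1+10\eps)\chi^*(G)+4T$ colors. This proves Theorem~\ref{thm:random}. \qed

\section{Conclusions and Open Problems}\label{sec:conclusion}

For $\Delta=\omega(\log n)$, online edge coloring of multigraphs is asymptotically as good as offline coloring once the large multiplicities are approximately known, and random order reveals them. Three questions are not answered here.

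The first is the best ratio under adversarial arrivals with no forecast. Theorem~\ref{thm:lower} with $k=2$ gives a lower bound of $5/4$, already for bipartite multigraphs. In terms of the maximum degree, it is natural to ask whether Shannon's bound can be met online, that is, whether $(3/2+o(1))\Delta$ colors always suffice.

The second is the error term in Theorem~\ref{thm:random}. Choosing $\eps$ optimally gives $\chi^*+O(\Delta^{30/31}\log^{1/31}n)$ colors for $\Delta\ge\log n$. We do not know whether $\chi'+O(\sqrt\Delta\log n)$ colors suffice.

The third is whether Theorem~\ref{thm:forecast} holds against adaptive adversaries, as it does for simple graphs and a common palette \cite{BSVW25}. Our analysis uses that the extra edges are fixed independently of the planned matchings.

\appendix
\section{List Coloring from a Sample}\label{sec:list}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
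Let $\eps'=\eps/20$, and let $\eta=(\eps/2)^{14}/C$. Let $P$ consist of the first $\lceil\eps'm\rceil$ edges, and put $\tau=|P|/m\ge\eps'$. Shorten each list to $q=\lceil(1+\eps)D\rceil$ colors, and mark each color independently with probability $8\eps'D/q$.

We have $\Delta\le D$, $\tau\Delta\le\eps'D+1$, and $m\le nD$. By \eqref{eq:chernoff} and a union bound, if $C_1$ is large then the following hold with probability at least $1-n^{-3}$:
\begin{itemize}
\item each list has between $6\eps'D$ and $10\eps'D$ marked colors;
\item $\Delta(P)\le3\eps'D$;
\item $|\mu_P(p)/\tau-\mu_G(p)|\le\eta D/4$ for every pair $p$.
\end{itemize}
By the first two properties, $P$ can be colored greedily with marked colors. Now define $H$ by
\[
\mu_H(p)=\big\lfloor\max\big(0,\ \mu_P(p)/\tau-\eta D/2\big)\big\rfloor.
\]
By the third property and $\eta D\ge4$, we have $\mu_H\le\mu_G\le\mu_H+\eta D$. Hence $\chi^*(H)\le D$, and the remaining edges satisfy \eqref{eq:promise}. Each of their lists has at least $(1+\eps/2)D$ unmarked colors. Theorem~\ref{thm:forecast}, applied with $\eps/2$ and the unmarked colors, colors them all except with probability $(nD)^{-5}$.
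\end{proof}

\end{document}
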